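\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\sW{{\mathscr W}}

\begin{document}

\title{Least periods of double palindromic periodicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 68R15; Secondary: 05C40, 11A05}

\begin{abstract}
We determine the least period forced on a word that is a palindromic
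periodicity in two prescribed ways, for every length that the
definition allows. This solves a problem of Simpson, and gives the
sharp form of his palindromic version of the Fine--Wilf theorem.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $w=w_1\cdots w_n$ be a word. A positive integer $p$ is a
\emph{period} of $w$ if $w_i=w_{i+p}$ whenever both letters are defined,
and $w$ is a \emph{palindrome} if it equals its reversal. Since two
reflections compose to a translation, overlapping palindromes create
periods. The basic result on the interaction of periods is the theorem
of Fine and Wilf~\cite{FW}: a word with periods $p$ and $q$ and length
at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$. This length is optimal,
and the extremal words are central in the theory of Sturmian
words~\cite{dLM}. Optimal versions for more periods are obtained
in~\cite{CMR,TZ}; see~\cite{Rankin} for the associated graphs,
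and~\cite{FP} for abelian analogues.

A \emph{palindromic periodicity} is a factor of length at least $|uv|$
of $uvuv\cdots$, where $u$ and $v$ are palindromes. These words were
introduced by Simpson~\cite{Simpson}, and studied further
in~\cite{FSS}. Simpson proved that a word which is a palindromic
periodicity in two ways, with periods $p$ and $q$, has period $g$ once
its length is at least $p+q-g$. Here $g$ is the greatest common divisor
of $p$, $q$ and twice the distance between a center of symmetry of each
kind (Theorem~\ref{thm:simpson}). He also observed that this length is
usually not optimal. He tabulated the least periods that occur for
$p=8$ and $q=12$, and asked for a periodicity lemma that predicts them.

This article provides such a lemma, for all $p$ and $q$, all positions
of the centers, and all lengths $n\geq\max(p,q)$. The last inequality is
part of the definition above, and we do not consider shorter factors.
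Theorem~\ref{thm:letters} shows that period $g$ is forced if and only if
\[
n\geq p+q-g-K,
\]
where $K$ is computed from the periods and from the positions of the
centers relative to the middle of the word, by a Euclidean algorithm
(Definition~\ref{def:K}). It also gives the largest possible number of
distinct letters. When period $g$ is not forced,
Theorem~\ref{thm:period} identifies the least period that is: it is one
of three explicit numbers. As a consequence, Simpson's bound can be
lowered by $\min(p,q)/2$ unless the two periodicities share a center
next to the middle of the word (Corollary~\ref{cor:half}).

The proof counts the connected components of a graph defined by four
reflections of intervals. We shorten the word from both ends until
either periodicity is evident or two of the reflections coincide, and
we solve the latter case by linear algebra. Shortening of this kind is
the idea behind Rauzy induction~\cite{Rauzy}, and is used for ordinary
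periods in~\cite{CMR,TZ}. Agol, Hass and Thurston~\cite{AHT} use it to
count the orbits of an arbitrary system of interval isometries in
polynomial time. Their algorithm applies to our graphs; the reduction
given here has the advantage of preserving the class of double
palindromic periodicities, which is what produces a formula.

\section{Graphs associated to reflections of a cycle}
\label{sec:graphs}

We begin with a family of graphs on $\ZZ/m\ZZ$, to which our problem is
reduced in Section~\ref{sec:reduction}. Functions on $\ZZ/m\ZZ$ are
identified with $m$-periodic functions on $\ZZ$. A function $W$ on $\ZZ$
is \emph{$a$-symmetric} if $W(i)=W(a-i)$ for all $i$. We write
$e_+=\max(e,0)$, and use the convention $\gcd(m,0)=m$.

A \emph{coloring} of a finite graph will mean a function on its vertices
that is constant on connected components. The number of components is
the dimension of the vector space of $\QQ$-valued colorings.

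\begin{definition}
\label{def:cycle}
For integers $m\geq1$ and $s,\ell\geq0$, let $C(m,s,\ell)$ be the graph
with vertex set $\ZZ/m\ZZ$ and edges
\[
\{i,\ \ell+1+s-i\}\quad(i\in\ZZ),\qquad\qquad
\{i,\ \ell+1-i\}\quad(1\leq i\leq\ell).
\]
Its colorings are the $m$-periodic, $(\ell+1+s)$-symmetric functions $W$
such that $W(1)\cdots W(\ell)$ is a palindrome.
\end{definition}

\begin{notation}
\label{not:c}
Let $c(g,a)$ be the number of orbits of $i\mapsto a-i$ on $\ZZ/g\ZZ$,
which is the dimension of the space of $g$-periodic $a$-symmetric
functions $\ZZ\to\QQ$. If $g$ is odd, then $c(g,a)=(g+1)/2$. If $g$ is
even, then $c(g,a)$ equals $g/2+1$ for even $a$, and $g/2$ for odd $a$.
\end{notation}

\begin{proposition}
\label{prop:cycle}
Set $g=\gcd(m,s)$ and $e=m-\ell-g$. The graph $C(m,s,\ell)$ has
\[
c(g,\ell+1)+\lceil e_+/2\rceil
\]
connected components. If $e\leq0$, all of its colorings are
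$g$-periodic. If $e>0$, it has a coloring $W$ such that the word
$W(1)\cdots W(m+s)$ has no period smaller than $m$.
\end{proposition}

\begin{example}
In both $C(7,2,4)$ and $C(7,3,3)$, the edges of the first kind are
$\{1,6\}$, $\{2,5\}$, $\{3,4\}$ and a loop at $7$. The first graph has
the further edges $\{1,4\}$ and $\{2,3\}$, and two components; here
$e=2$. The second has the further edge $\{1,3\}$ and a loop at $2$, and
three components; here $e=3$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $a=\ell+1+s$. Given an $m$-periodic $a$-symmetric function
$W\colon\ZZ\to\QQ$, define
\[
\psi(i)=W(i+s)-W(i)=W(\ell+1-i)-W(i).
\]
Then $\psi$ is $m$-periodic, and satisfies
\begin{equation}
\label{eqn:psi}
\psi(\ell+1-i)=-\psi(i)\ \text{ for all } i,\qquad
\sum_{\substack{i\in\ZZ/m\ZZ\\ i\equiv j \bmod g}}\psi(i)=0
\ \text{ for all } j.
\end{equation}
Every $m$-periodic $\psi$ satisfying~\eqref{eqn:psi} arises in this way.
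Indeed, the cycles of $i\mapsto i+s$ on $\ZZ/m\ZZ$ are the residue
classes modulo $g$, so the second condition gives an $m$-periodic $W_0$
with $W_0(i+s)-W_0(i)=\psi(i)$. The function
$W(i)=\frac12\big(W_0(i)+W_0(a-i)\big)$ is $a$-symmetric, and
\[
W(i+s)-W(i)=\tfrac12\big(\psi(i)-\psi(\ell+1-i)\big)=\psi(i).
\]
The kernel of $W\mapsto\psi$ consists of the $g$-periodic $a$-symmetric
functions, and has dimension $c(g,a)=c(g,\ell+1)$.

The function $W$ is a coloring exactly when
$\psi(1)=\dots=\psi(\ell)=0$. If $\ell\geq m$, this means that $\psi=0$,
and we are done. Otherwise let $k=m-\ell$, and encode a function $\psi$
that vanishes on $\{1,\dots,\ell\}$ by the polynomial
\[
\Psi(T)=\sum_{j=0}^{k-1}\psi(\ell+1+j)\,T^j.
\]
The conditions~\eqref{eqn:psi} say that $T^{k-1}\Psi(1/T)=-\Psi(T)$, and
that $1-T^g$ divides $\Psi$. If $e=k-g\leq0$, they force $\Psi=0$. If
$e>0$, they say that $\Psi=(1-T^g)\eta$, where $\eta$ has degree less
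than $e$ and $T^{e-1}\eta(1/T)=\eta(T)$. These polynomials $\eta$ form a
space of dimension $\lceil e/2\rceil$, which proves the first two
assertions.

For the last one, take $\eta=1+T+\dots+T^{e-1}$, and let $W$ be a
corresponding coloring. With $h=\min(e,g)$, the sequence
$\psi(1),\dots,\psi(m)$ is
\[
\underbrace{0,\dots,0}_{\ell},\ \underbrace{1,\dots,1}_{h},\
\underbrace{0,\dots,0}_{k-2h},\ \underbrace{-1,\dots,-1}_{h}.
\]
A period $\pi<m$ of $W(1)\cdots W(m+s)$ would be a period of this
sequence. Then $\psi(m-\pi)=-1$, so that $\pi<h$. It follows that
$m-h+1-\pi\geq1$ and $\psi(m-h+1-\pi)=\psi(m-h+1)=-1$. This is
impossible, since the first entry $-1$ is in position $m-h+1$.
\end{proof}

\section{Periods and palindromic periodicities}
\label{sec:background}

We now fix terminology for words, and recall the facts about periods
that we need. Alphabets are arbitrary, the empty word is a palindrome,
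and $w[i,j]$ denotes the factor $w_i\cdots w_j$. If $w$ has length $n$
and a period $m\leq n$, its \emph{$m$-periodic extension} is the unique
$m$-periodic function on $\ZZ$ that agrees with $w$ on $\{1,\dots,n\}$.

\begin{theorem}[Fine and Wilf~\cite{FW}]
\label{thm:FW}
A word with periods $m$ and $m'$ and length at least $m+m'-\gcd(m,m')$
has period $\gcd(m,m')$.
\end{theorem}

\begin{lemma}
\label{lemma:standard}
Let $w$ be a word, and let $W$ be a function on $\ZZ$.
\begin{enumerate}
\item If $w$ has period $m$, and a factor of $w$ of length at least $m$
has a period $d$ dividing $m$, then $w$ and its $m$-periodic extension
have period $d$.
\item If a prefix and a suffix of $w$ have period $d$ and overlap in at
least $d$ positions, then $w$ has period $d$.
\item If $W$ is $m$-periodic and $W(i)\cdots W(j)$ is a palindrome of
length at least $m$, then $W$ is $(i+j)$-symmetric.
\item If $W$ is $m$-periodic, $a$-symmetric and $b$-symmetric, then it
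is $\gcd(m,a-b)$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the extension is obtained by repeating the first $m$ letters of
the factor, and these form a power of a word of length $d$. In (2), two
positions at distance $d$ lie together in the prefix or in the suffix.
In (3), the identity $W(k)=W(i+j-k)$ holds for $m$ consecutive values of
$k$. In (4), the translations that preserve $W$ form a group containing
$m$ and $a-b$.
\end{proof}

A palindromic periodicity is determined by one palindromic prefix and
one palindromic suffix, as follows.

\begin{lemma}
\label{lemma:type}
Let $w$ have length $n$, and let $0\leq x\leq p\leq n$ with $p\geq1$.
The words $w[x+1,n]$ and $w[1,n-p+x]$ are both palindromes if and only
if $w$ is the restriction of a $p$-periodic, $(n+1+x)$-symmetric
function.
\end{lemma}

\begin{proof}
Let $a=n+1+x$. A function as in the statement is $a$-symmetric and
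$(a-p)$-symmetric, which gives the two palindromes. Conversely, if
$1\leq i\leq n-p$, the prefix gives $w_i=w_{a-p-i}$. As $a-p-i\geq x+1$,
the suffix gives $w_{a-p-i}=w_{i+p}$. Thus $w$ has period $p$. Its
$p$-periodic extension satisfies $W(i)=W(a-i)$ at all positions of the
two palindromes. These cover $\{1,\dots,n\}$, so $W$ is $a$-symmetric.
\end{proof}

\begin{definition}
\label{def:type}
A \emph{type} is a pair of integers $(p,x)$ with $0\leq x<p$. A word of
length $n\geq p$ \emph{has type $(p,x)$} if it satisfies the equivalent
conditions of Lemma~\ref{lemma:type}.
\end{definition}

The words that have some type are exactly the palindromic periodicities.
In the terminology of~\cite{Simpson}, a word of type $(p,x)$ has
\emph{half-period} $p/2$, and its \emph{offset} is the position of a
center of symmetry, that is, a number $o$ with
\begin{equation}
\label{eqn:offset}
2o\equiv n+1+x \pmod p.
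\end{equation}

\begin{convention}
\label{conv:pair}
From here on, $(p,x)$ and $(q,y)$ are two types, labeled so that either
$x<y$, or $x=y$ and $p\geq q$. We assume that $n\geq\max(p,q)$, and set
\[
z=q-y,\qquad r=x+z,\qquad s=p-r,\qquad t=q-r=y-x,
\]
\[
g=\gcd(p,q,y-x)=\gcd(r,s,t),\qquad c=c(g,n+1+x).
\]
Note that $r\geq1$ and $t\geq0$, and that $s<0$ implies $t>0$.
\end{convention}

In this notation, Simpson's result reads as follows. Our proofs do not
depend on it.

\begin{theorem}[Simpson~\cite{Simpson}]
\label{thm:simpson}
If $n\geq p+q-g$, then every word of length $n$ with types $(p,x)$ and
$(q,y)$ has period $g$.
\end{theorem}

\begin{definition}
\label{def:generic}
Let $G_n$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are
adjacent if $i+j\equiv n+1+x \pmod p$ or $i+j\equiv n+1+y\pmod q$. The
\emph{generic word} is the coloring of $G_n$ that gives different
letters to different components.
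\end{definition}

By Lemma~\ref{lemma:type}, the colorings of $G_n$ are the words of
length $n$ that have both types. Hence a number is a period of all these
words if and only if it is a period of the generic word.

\begin{remark}
\label{rmk:count}
Every $g$-periodic $(n+1+x)$-symmetric function restricts to a coloring
of $G_n$. By Lemma~\ref{lemma:standard}(1), every coloring of period $g$
is such a restriction. Therefore $G_n$ has at least $c$ components, with
equality if and only if the generic word has period $g$.
\end{remark}

\begin{example}
\label{ex:first}
For the types $(8,3)$ and $(7,5)$, the graph $G_8$ is drawn in
Figure~\ref{fig:graph}, with loops omitted. Here $g=1$, but the generic
word is $abaababa$, whose least period is $5$.
\end{example}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[thick,scale=0.8]
\foreach \i in {1,...,8}{
  \fill (\i,0) circle (2.5pt);
  \node[left] at (\i,0) {\small $\i$};
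}
\draw (1,0) to[bend left=60] (3,0);
\draw (4,0) to[bend left=60] (8,0);
\draw (5,0) to[bend left=60] (7,0);
\draw[dashed] (1,0) to[bend right=60] (6,0);
\draw[dashed] (2,0) to[bend right=60] (5,0);
\draw[dashed] (3,0) to[bend right=60] (4,0);
\draw[dashed] (6,0) to[bend right=60] (8,0);
\end{tikzpicture}
\end{center}
\caption{The graph $G_8$ for the types $(8,3)$ (solid) and $(7,5)$ (dashed).}
\label{fig:graph}
\end{figure}

\section{Pairs of types}
\label{sec:reduction}

A word has both types exactly when it becomes a palindrome upon deleting
its first $x$ letters, or its first $x+t$ letters, or its last $z$
letters, or its last $z+s$ letters. We separate three cases according to
the relative position of these four palindromes.

\begin{definition}
The pair of types is \emph{nested} if $s<0$, \emph{aligned} if $s\geq0$
and $st=0$, and \emph{crossing} if $s>0$ and $t>0$.
\end{definition}

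\begin{proposition}
\label{prop:nested}
If the pair is nested, then $G_n$ has $c$ components.
\end{proposition}

\begin{proof}
Let $w$ have both types, and put $\sigma=-s$. By Lemma~\ref{lemma:type},
the palindrome $w[1,n-p+x]$ has period $\sigma$, and the palindrome
$w[x+1,n]$ has period $t$. They overlap in $n-p\geq q-p=\sigma+t$
positions, so their overlap has period $d=\gcd(\sigma,t)$ by
Theorem~\ref{thm:FW}. Parts (1) and (2) of Lemma~\ref{lemma:standard}
show that $w$ has period $d$. By part (3), the $d$-periodic extension of
$w$ is $(n-p+x+1)$-symmetric and $(n+x+1)$-symmetric. By part (4), it
has period $\gcd(d,p)=g$. Now use Remark~\ref{rmk:count}.
\end{proof}

The other two cases have a left-right symmetry, which the following
notation displays.

\begin{notation}
\label{not:W}
Let $x,z,s,t$ be any nonnegative integers with $r=x+z\geq1$, and let
$n\geq r+\max(s,t)$. Denote by $\sW_n(x,z,s,t)$ the class of words $w$
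of length $n$ such that
\[
U=w[1,n-z],\qquad w[1,n-z-s],\qquad V=w[x+1,n],\qquad w[x+t+1,n]
\]
are palindromes. The overlap $w[x+1,n-z]$ of $U$ and $V$ is the
\emph{core} of $w$. It has length $n'=n-r\geq\max(s,t)$. We continue to
write $p=r+s$, $q=r+t$ and $g=\gcd(r,s,t)$.
\end{notation}

For a pair that is not nested, $\sW_n(x,z,s,t)$ consists of the
colorings of $G_n$. By Lemma~\ref{lemma:type}, each of its words has
period $r$; moreover $U$ has period $s$ if $s>0$, and $V$ has period $t$
if $t>0$. Reversal of words is a bijection from $\sW_n(x,z,s,t)$ to
$\sW_n(z,x,t,s)$. It interchanges $p$ and $q$, and preserves $g$. It
also preserves $c$, because $x$ and $z$ have the same parity when $g$ is
even.

\begin{lemma}
\label{lemma:cycle}
Let $m=\gcd(q,t)$ and $\ell=n-z-s$, and assume that $n\geq q+x-m$. Then
$\sW_n(x,z,s,t)$ consists of the words $W(1)\cdots W(n)$, where $W$ is a
coloring of $C(m,s,\ell)$. In particular, all of its words have period
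$m$. If they do not all have period $g$, then one of them has least
period $m$.
\end{lemma}

\begin{proof}
Note that $m=\gcd(r,t)$ and $\gcd(m,s)=g$. Let $w\in\sW_n(x,z,s,t)$, and
let $W$ be its $r$-periodic extension. By Lemma~\ref{lemma:type}, $W$ is
symmetric with respect to $n-z+1=\ell+1+s$. We claim that $W$ is
$m$-periodic. This is clear if $t=0$. If $t>0$, then $V$ has periods $r$
and $t$ and length $n-x\geq r+t-m\geq r$, and the claim follows from
Theorem~\ref{thm:FW} and Lemma~\ref{lemma:standard}(1). As $w[1,\ell]$
is a palindrome, $W$ is a coloring of $C(m,s,\ell)$.

Conversely, the numbers $n-z+1$, $n+x+1$ and $n+x+t+1$ are congruent
modulo $m$, so a coloring of $C(m,s,\ell)$ restricts to a word with the
four required palindromes. The last assertion follows from
Proposition~\ref{prop:cycle}, since $m+s\leq p\leq n$.
\end{proof}

\begin{proposition}
\label{prop:aligned}
Suppose that the pair is aligned. Let $\xi=x$ if $t=0$, and $\xi=z$
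otherwise. Then $G_n$ has $c+\lceil(p+q-g-\xi-n)_+/2\rceil$ components.
\end{proposition}

\begin{proof}
If $t=0$, then Lemma~\ref{lemma:cycle} applies with $m=q$ and
$\ell=n-p+x$. We have $m-\ell-g=p+q-g-x-n$ and $c(g,\ell+1)=c$, so the
count is given by Proposition~\ref{prop:cycle}. This argument only uses
Notation~\ref{not:W}, and the case $s=0$ follows by reversal.
\end{proof}

In the crossing case, the core of a word is again a palindromic
periodicity in two ways, and no information is lost by passing to it.
Below, $a\bmod b$ denotes the remainder in $\{0,\dots,b-1\}$.

\begin{definition}
\label{def:derived}
The \emph{derived pair} of a crossing pair consists of the types
\[
\big(s,\ (-x)\bmod s\big)\qquad\text{and}\qquad\big(t,\ z\bmod t\big),
\]
relabeled if necessary so as to satisfy Convention~\ref{conv:pair}.
\end{definition}

\begin{proposition}
\label{prop:crossing}
Suppose that the pair is crossing. Over any alphabet, taking the core is
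a bijection from the words of length $n$ with both types to the words of
length $n'=n-r$ with both derived types. The numbers $g$ and $c$ are the
same for the given pair and $n$ as for the derived pair and $n'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:type}, the two conditions on prefixes in
Notation~\ref{not:W} say that $U$ is the restriction of an $s$-periodic,
$(n-z+1)$-symmetric function $W_1$. Likewise, the two conditions on
suffixes say that $w$ agrees in positions $x+1,\dots,n$ with a
$t$-periodic, $(n+x+1)$-symmetric function $W_2$. Thus the words in
$\sW_n(x,z,s,t)$ correspond to the pairs $(W_1,W_2)$ of such functions
that agree on $\{x+1,\dots,n-z\}$. Since $n'\geq\max(s,t)$, each of the
two functions is determined by its restriction to this interval.

Shift positions by $-x$, so that the interval becomes $\{1,\dots,n'\}$.
Then $W_1$ becomes $(n'+1-x)$-symmetric, and $W_2$ becomes
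$(n'+1+z)$-symmetric. Their possible common restrictions are therefore
the words with both derived types.

Finally, the analogue of $g$ for the derived pair is
$\gcd(s,t,x+z)=g$. If $g$ is even, then so are $r$, $s$ and $t$. In that
case $n'\equiv n$ modulo $2$, and both $(-x)\bmod s$ and $z\bmod t$ have
the parity of $x$. By Notation~\ref{not:c}, $c$ is unchanged.
\end{proof}

\section{The periodicity lemma}
\label{sec:main}

This section contains the main results, Theorems~\ref{thm:letters}
and~\ref{thm:period}. We then deduce a bound that involves no recursion,
and return to the parameters tabulated in~\cite{Simpson}.

\begin{definition}
\label{def:K}
To a pair of types we attach $K\in\{0,1,2,\dots\}\cup\{\infty\}$ by the
rule
\[
K=\begin{cases}
\infty&\text{if } s<0,\\
x&\text{if } t=0,\\
z&\text{if } s=0<t,\\
r+K'&\text{if } s,t>0,
\end{cases}
\]
where $K'$ is the number attached to the derived pair. The recursion
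stops, because each step subtracts $r\geq1$ from both periods. We put
\[
N=p+q-g-K.
\]
\end{definition}

\begin{theorem}
\label{thm:letters}
Let $(p,x)$, $(q,y)$ and $n$ be as in Convention~\ref{conv:pair}. The
largest number of distinct letters in a word of length $n$ with both
types is
\[
c+\lceil(N-n)_+/2\rceil.
\]
All such words have period $g$ if and only if $n\geq N$.
\end{theorem}

\begin{proof}
The number in question is the number of components of $G_n$. We use
induction on $p+q$. Nested and aligned pairs are covered by
Propositions~\ref{prop:nested} and~\ref{prop:aligned}. For a crossing
pair, the analogue of $N$ for the derived pair is
\[
N'=s+t-g-K'=N-r,
\]
so that $N'-n'=N-n$. By Proposition~\ref{prop:crossing}, the derived
pair with length $n'$ has the same number of components and the same
$c$, which completes the induction. The second statement follows from
Remark~\ref{rmk:count}.
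\end{proof}

Since $K\geq0$, this contains Theorem~\ref{thm:simpson}. The two bounds
agree only when $x=y=0$, in which case the whole word is a palindrome.

\begin{example}
\label{ex:two steps}
For the types $(18,5)$ and $(17,12)$ we have $r=10$, and the derived
pair is $(8,3)$, $(7,5)$, the pair of Example~\ref{ex:first}. For that
pair $r=5$, and its derived pair $(3,0)$, $(2,0)$ is aligned. Hence
$K=10+5+0$ and $N=19$, whereas $p+q-g=34$. For $n=18$, the generic word
and its successive cores are
\[
ababa\,abaababa\,baaba,\qquad aba\,aba\,ba,\qquad aba.
\]
\end{example}

\begin{remark}
The number $K$ can be computed with $O(1+\log\min(p,q))$ arithmetic
operations. To see this, consider a crossing pair, so that
$\min(p,q)=r+\min(s,t)$. If $r\geq\min(s,t)$, one step halves the
smaller period. Otherwise $r<\min(p,q)/2$. If also $x=0$, then within
two steps the recursion stops or one period equals $r$. If $x>0$, a step
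replaces $(x,z,s,t)$ by $(z,x,t-r,s-r)$. This repeats until
$\min(s,t)\leq r$, and the repetitions can be carried out together by
one division.
\end{remark}

We now determine the least period. Repeating a type imposes no new
condition, so we take the two types to be different.

\begin{theorem}
\label{thm:period}
Let $(p,x)\neq(q,y)$ and $n$ be as in Convention~\ref{conv:pair}, and
let $\pi$ be the least integer that is a period of every word of length
$n$ with both types. If $n\geq N$, then $\pi=g$, except that $\pi=1$
when $g=2$ and $n+x$ is even. If $n<N$, then
\[
\pi=\begin{cases}
\gcd(q,t)&\text{if } n\geq q+x-\gcd(q,t),\\
\gcd(p,s)&\text{if } n\geq p+z-\gcd(p,s),\\
r&\text{otherwise},
\end{cases}
\]
and the first two conditions are mutually exclusive.
\end{theorem}

The last case rests on the following statement, which applies to every
word in a crossing class, generic or not.

\begin{lemma}
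\label{lemma:divides}
If $s,t>0$ and $w\in\sW_n(x,z,s,t)$, then the least period of $w$
divides $r$.
\end{lemma}

\begin{proof}
Let $\pi$ be the least period of $w$. As $r$ is a period, we may assume
that $\pi<r$. We first show that
\begin{equation}
\label{eqn:short}
\pi\leq\min(|U|,|V|)=\min(x,z)+n'.
\end{equation}
This is clear if $\pi<\min(x,z)$. Otherwise, reversing $w$ if necessary,
we may assume that $\pi\geq z$.

The word $Y=w[1,n-\pi]=w[\pi+1,n]$ is then a prefix of $U$, so it has
period $s$. It also has period $r-\pi$, because
$w_i=w_{i+r}=w_{i+r-\pi}$ for $1\leq i\leq n-r$. Moreover
\[
|Y|=n'+(r-\pi)\geq\max(s,t)+(r-\pi).
\]
By Theorem~\ref{thm:FW}, $Y$ has period $d=\gcd(s,r-\pi)$, and by
Lemma~\ref{lemma:standard}(1) so does $U$.

Both $Y$ and $V$ are suffixes of $w$. If $|Y|\geq|V|$, then $V$ has
period $d$. If $|Y|<|V|$, then $Y$ has period $t$ as well, and hence
period $\gcd(t,d)$, since $|Y|\geq t+d$. By
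Lemma~\ref{lemma:standard}(1), $V$ has period $\gcd(t,d)$, and therefore
period $d$ in this case also. As $U$ and $V$ overlap in $n'\geq s\geq d$
positions, $w$ has period $d$. Thus $\pi\leq d\leq n'$, which
proves~\eqref{eqn:short}.

By~\eqref{eqn:short} and Lemma~\ref{lemma:standard}(3), the
$\pi$-periodic extension of $w$ is $(n-z+1)$-symmetric and
$(n+x+1)$-symmetric. Hence it has period $\gcd(\pi,r)$, and the
minimality of $\pi$ shows that $\pi$ divides $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $w$ be the generic word, so that $\pi$ is its least period.

Suppose that $n\geq N$. By Theorem~\ref{thm:letters} and
Remark~\ref{rmk:count}, $w_i=w_j$ if and only if $j\equiv i$ or
$j\equiv n+1+x-i$ modulo $g$. If $p=q=g$, the two types would be equal,
so $n\geq\max(p,q)\geq2g$. Theorem~\ref{thm:FW} then shows that $\pi$
divides $g$. A proper divisor $d$ of $g$ is a period if and only if
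$i+d\equiv n+1+x-i\pmod g$ for all $i$. This happens exactly when $g=2$,
$d=1$ and $n+x$ is even.

Now suppose that $n<N$. Then the pair is not nested, and $w$ does not
have period $g$. The first case of the formula is
Lemma~\ref{lemma:cycle}, and the second follows by reversal. If both
conditions held, the $r$-periodic extension of $w$ would have periods
$\gcd(r,t)$ and $\gcd(r,s)$, and therefore period $g$.

Assume finally that neither condition holds. The first holds when $t=0$
and the second when $s=0$, so $s,t>0$. From $n\geq\max(p,q)$ we also
obtain
\begin{equation}
\label{eqn:margins}
x>\gcd(r,t),\qquad z>\gcd(r,s).
\end{equation}
By Lemma~\ref{lemma:divides}, $\pi$ divides $r$. The $\pi$-periodic
extension $W$ of $w$ is therefore its $r$-periodic extension, and is
$(n-z+1)$-symmetric and $(n+x+1)$-symmetric. By the minimality of $\pi$,
every period of $W$ is a multiple of $\pi$.

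If $\pi\neq r$, then $x+z\geq2\pi$, and up to reversal we may assume
that $x\geq\pi$. The palindrome $w[1,n-z-s]$ has length
$x+(n-p)\geq\pi$, so $W$ is $(n-z-s+1)$-symmetric, and $\pi$ divides
$s$. By~\eqref{eqn:margins}, it follows that $z>\pi$. The palindrome
$w[x+t+1,n]$ thus has length $z+(n-q)\geq\pi$, so $W$ is
$(n+x+t+1)$-symmetric, and $\pi$ divides $t$. Hence $\pi$ divides $g$, a
contradiction.
\end{proof}

\begin{corollary}
\label{cor:half}
If the pair is not aligned and
\[
n\geq\max(p,q)+\tfrac12\min(p,q)-g,
\]
then every word of length $n$ with both types has period $g$. This
applies in particular whenever $g\neq\gcd(p,q)$.
\end{corollary}

\begin{proof}
Suppose that $n<N$, so that the pair is crossing. Since $K\geq r$, we
have $n<\max(p,q)+\min(p,q)-r-g$. At least one of the first two
conditions in Theorem~\ref{thm:period} fails, which gives
$n<\max(p,q)+r-g$. The average of these two inequalities contradicts the
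hypothesis. For the last statement, an aligned pair has $y-x=0$ or
$y-x=q-p$, and hence $g=\gcd(p,q)$.
\end{proof}

The bound in Corollary~\ref{cor:half} is attained whenever $p>q=2m$ by
the crossing pair $(p,0)$, $(q,m)$. Its derived pair consists of
$(p-m,0)$ and $(m,0)$, so that $K=m$.

\begin{example}
Simpson's table concerns half-periods $4$ and $6$, with offsets $o_1$
and $o_2$ of the same parity. Then $g=4$, and
Theorem~\ref{thm:simpson} applies for $n\geq16$. Let $n\geq12$.
By~\eqref{eqn:offset}, the types are $(8,u)$ and $(12,v)$, where
\[
u=(2o_1-n-1)\bmod8,\qquad v=(2o_2-n-1)\bmod12,
\]
and $v-u\in\{-4,0,4,8\}$.

If $v-u$ equals $-4$ or $8$, the pair is crossing with $r=4$, so
$N\leq12$. If $v=u$, the pair is aligned with $K=u$, and if $v=u+4$, it
is aligned with $K=8-u$. By Theorem~\ref{thm:period}, the least period
of the generic word is $8$ when
\[
v=u\ \text{ and }\ n<16-u,\qquad\text{or}\qquad
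v=u+4\ \text{ and }\ n<8+u,
\]
and it is $4$ in all other cases.
\end{example}

\end{document}
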